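\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}

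\title{Galois images of formal groups over ramified bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a $p$-adic local field $K$ and an integer $h\ge1$.
By a theorem of Serre and Sen, inertia acts on the Tate module of a one-dimensional formal group of height $h$ over $\cO_K$ through an open subgroup of the centralizer of its endomorphisms.
This subgroup has been described when $K/\Qp$ is unramified.
We determine it for every $K$, up to an index bounded in terms of $K$ and $h$.
It is commensurable with the unit group of an order, and we compute that order from the filtered Dieudonn\'e module by a shortest-path rule.
We deduce a formula for the degrees of all division fields, and upper and lower bounds with optimal exponents for the index.
The proof degenerates the filtered module along a torus and follows its period matrix to the limit.
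\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}
Lubin--Tate theory \cite{LT} describes the Galois action on the torsion points of a formal group with as many endomorphisms as possible.
For other formal groups the basic result is qualitative.
Let $K/\Qp$ be finite, and let $H$ be a one-dimensional formal group of finite height $h$ over $\cO_K$.
Write $T$ for its Tate module, $V=T[1/p]$, and $\rho:\Gal_K\to\GL(T)$.
The endomorphisms of $H$ over $\cO_{\overline K}$ span a field $E\subset\End(V)$.
Serre \cite{Serre} and Sen \cite{Sen} proved that the image $\rho(I)$ of the inertia group is open in $\Aut_E(V)$.

Their theorem leaves the problem of finding this open subgroup.
Its index is unbounded even for fixed $K$ and $h$, because $H$ can be close to a group with more endomorphisms.
For unramified $K$ the problem was studied by Fontaine \cite{Fo74} and Nakamura \cite{Nak}.
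Abrashkin \cite{Abr} then described the image through a function on pairs of tame characters, which he computed from the filtered module.
This approach uses the $h$ distinct characters of tame inertia on $H[p]$ and the integral theory of filtered modules over Witt vectors.
Neither is available over an arbitrary $K$, which may even contain all of $H[p]$.
We know of no earlier result on the index for general $K$ and $h$.

We solve the problem up to bounded index for all $p$, $K$ and $h$.
Let $K'/K$ be the unramified extension of degree $h$, and put
\[G=\Gal_{K'},\qquad A=\Zp[\rho(G)]\subset\End(T).\]
Fix a finite Galois extension $L/\Qp$ containing $K'$ and all extensions of $\Qp$ of degree $h$.
From the filtered Dieudonn\'e module of $H$ we will construct a matrix $d=(d_{ij})_{1\le i,j\le h}$ with entries in $[0,\infty]$.
It defines an $\cO_L$-algebra
\[M(d)=\{m\in M_h(L): v(m_{ij})\ge d_{ij}\text{ for all }i,j\}.\]

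\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
There is an integer $c$, depending only on $K$ and $h$, such that for every $H$
\[1+p^cA\ \subset\ \rho(I)\ \subset\ \rho(G)\ \subset\ A^\times.\]
In a suitable basis of $V\otimes L$, the modules $T\otimes\cO_L$ and $A\otimes\cO_L$ agree up to a factor $p^c$ with $\cO_L^h$ and $M(d)$.
\end{introthm}

Below, $O(1)$ denotes a quantity bounded in terms of $K$ and $h$.

\begin{introthm}[Corollary \ref{cor:degree}]\label{intro:degree}
For every $H$ and every $N\ge1$,
\[\log_p\,[K(H[p^N]):K]=\sum_{i,j}\max(N-d_{ij},0)+O(1).\]
The index of $\rho(I)$ in $\Aut_E(V)\cap\GL(T)$ is $p^{\kappa+O(1)}$, where $\kappa$ is the sum of the finite entries of $d$.
\end{introthm}

The table gives three families over $\Zp$ with $h\ge2$, specified by the characteristic polynomial of Frobenius (Example \ref{ex:Qp}).

\begin{center}\small
\begin{tabular}{@{}lcc@{}}
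\toprule
Polynomial & $d_{j+r,j}$ for $0<r<h$ & $\kappa$\\
\midrule
$X^h-p$ & $\infty$ & $0$\\
$X^h-p^m(X^{h-1}+\cdots+X)-p$ & $m+O(1)$ & $h(h-1)m+O(1)$\\
$X^h-p^mX-p$ & $rm+O(1)$ & $\frac12h^2(h-1)m+O(1)$\\
\bottomrule
\end{tabular}
\end{center}

The constants must depend on $K$, since one can adjoin torsion points to the base.
They are obtained by compactness and we do not make them explicit.
In particular, we do not determine the image exactly.

\subsection{Overview of the construction}
Let $D$ be the Dieudonn\'e module of $H$, a vector space over the maximal unramified subfield $K_0$ of $K$.
Put $W=D\otimes_{K_0}L$ and $n=[K':\Qp]$.
A power of Frobenius defines a linear automorphism $\Phi$ of $W$.
Each embedding $\tau:K'\to L$ gives a conjugate of the Hodge line, which Frobenius transports to a line $\ell_\tau\subset W$.

We show that these $n$ lines can be divided into $n/h$ bases of $W$ with determinants bounded away from zero.
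Each basis gives $h$ projectors of rank one.
Write $\Phi$ and all these projectors as matrices in the first basis.
Give the arrow $j\to i$ the least valuation of an $(i,j)$ entry as its length, replacing a negative value by zero.
Then $d_{ij}$ is the length of a shortest path from $j$ to $i$.

\subsection{Proof strategy of Theorem \ref{intro:main}}
The filtered modules in question form a compact set, so it suffices to consider a convergent sequence of them.
The rational Tate module is the kernel of a logarithm on the universal cover of $H$, and the universal cover depends only on the special fiber \cite{FF,SW}.
We use the linear-algebra form of this fact, with coefficients in $L$, to show that period matrices vary continuously.

The Serre--Sen theorem for the limit supplies a regular element of inertia.
Its adjoint action splits the Lie lattice of each nearby image into root spaces, a device familiar from big image theorems such as \cite{Hida}.
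This proves the first assertion of Theorem \ref{intro:main}, and shows that $A\otimes\cO_L$ is close to $M(\alpha)$ for some matrix $\alpha$.

The main step is to prove $\alpha=d+O(1)$.
We conjugate the filtered module by an unbounded diagonal matrix $t$, chosen so that $\Phi$ and the projectors remain bounded.
A determinant argument shows that the period matrix $Y$ has the same behavior: $tYt^{-1}$ remains bounded.
This gives $\alpha\ge d-O(1)$.
If an entry of $\alpha$ were much larger, the limiting representation would have a subrepresentation which the limiting filtered module does not allow.
The use of extremal lattices to produce nonsplit extensions goes back to Ribet \cite{Ribet}, and to Bella\"iche and Graftieaux \cite{BG} in higher rank.

\subsection{The size of the index and the possible images}
Let $m(H)$ be the supremum of the integers $m\ge1$ for which $T/p^mT$ has a $G$-equivariant endomorphism that is not scalar modulo $p$.
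Set $m(H)=0$ if there is no such $m$.
Thus $m(H)$ is the precision to which $H$ appears to have extra endomorphisms.

\begin{introthm}[Theorem \ref{thm:bounds}]
Suppose that $h\ge2$ and $E=\Qp$, and let $q$ be the least prime factor of $h$. Then
\[\Bigl(1-\frac1q\Bigr)h^2\,m(H)-O(1)\le\log_p\,[\GL(T):\rho(\Gal_K)]\le\frac{h^2(h-1)}2\,m(H)+O(1).\]
Both coefficients of $m(H)$ are optimal for every $K$.
\end{introthm}

For $h=2$, which includes elliptic curves with good supersingular reduction, both coefficients equal $2$.
In larger height, $m(H)$ does not determine the index.

The matrix $d$ satisfies the triangle inequality.
Up to $O(1)$, it is also invariant under a transitive action of $\Gal_{\Qp}$ on its indices.
Proposition \ref{prop:realize} shows that, for large enough $K$, there is no other restriction.

\subsection*{Outline}
Section \ref{sec:data} constructs the matrix $d$.
Section \ref{sec:periods} proves the continuity of period matrices.
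Section \ref{sec:image} contains the proof of Theorem \ref{intro:main}, and Section \ref{sec:consequences} derives the remaining results.

\subsection*{Notation}
The valuation $v$ is normalized by $v(p)=1$, and $C$ is the completion of $\overline K$.
Let $K_0'$ be the maximal unramified subfield of $K'$, with Frobenius $\sigma$.
Put $f=[K_0':\Qp]$ and $n=[K':\Qp]$. Both are divisible by $h$.
For an embedding $\tau:K'\to L$, let $i(\tau)\in\{0,\d,f-1\}$ be the integer such that $\tau\circ\sigma^{i(\tau)}$ is the inclusion of $K_0'$.

For two modules in the same vector space, $M\approx M'$ means that $p^cM\subset M'$ and $p^cM'\subset M$ with $c=O(1)$.
The relation $a=b+O(1)$ includes the case $a=b=\infty$.
The matrix units are denoted $\be_{ij}$.
``Formal group'' means one-dimensional formal group of height $h$.

\section{The exponent matrix of a formal group}\label{sec:data}
We first describe filtered modules with coefficients in $L$ in terms of one operator and $n$ lines.
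We then show that the lines attached to a formal group can be divided into bases, and use these bases to define $d$.

\subsection{Data and frames}
\begin{definition}
A \emph{datum} $x=(W,\Phi,(\ell_\tau))$ consists of an $h$-dimensional $L$-vector space $W$, an automorphism $\Phi$ whose eigenvalues all have valuation $f/h$, and a line $\ell_\tau\subset W$ for each embedding $\tau:K'\to L$.
For a subspace $W'\subset W$, put
\[\chi(W')=\#\{\tau:\ell_\tau\subset W'\}-\frac nh\dim W'.\]
We call $W'$ \emph{tight} if it is $\Phi$-stable and $\chi(W')=0$.

A \emph{frame} is a partition of the embeddings into $n/h$ parts such that $W$ is the direct sum of the lines in each part.
Let $P_\tau$ be the projector onto $\ell_\tau$ along the other lines in its part.
We call $\Phi$ and the $P_\tau$ the \emph{frame operators}.
\end{definition}

\begin{lemma}\label{lem:tight}
Suppose that $x$ has a frame. Then $\chi(W')\le0$ for every $W'$.
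A subspace is tight if and only if it is stable under all frame operators.
In that case, for each part, it is spanned by lines of that part.
\end{lemma}
\begin{proof}
A subspace $W'$ contains at most $\dim W'$ lines of any one part.
Equality holds if and only if $W'$ is spanned by lines of that part, which is equivalent to stability under its projectors.
Sum over the parts.
\end{proof}

A datum defines a filtered $\varphi$-module $\cD(x)$ over $K'$ with an action of $L$.
It is the sum of copies $W^{(0)},\dots,W^{(f-1)}$ of $W$, where $K_0'$ acts on $W^{(i)}$ through $\sigma^{-i}$.
Frobenius is the identity $W^{(i)}\to W^{(i+1)}$ for $i<f-1$, and is $\Phi$ from $W^{(f-1)}$ to $W^{(0)}$.
The filtration has jumps in $\{0,1\}$, and the $\tau$-component of $\Fil^1$ is $\ell_\tau\subset W^{(i(\tau))}$.

The $L$-stable sub-$\varphi$-modules correspond to the $\Phi$-stable subspaces $W'$.
For such a submodule, $t_H-t_N=[L:K']\,\chi(W')$.
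Weak admissibility can be tested on $L$-stable submodules \cite[Proposition 3.1.1.5]{BM}.
Hence $\cD(x)$ is weakly admissible if $x$ has a frame, and its $L$-stable weakly admissible submodules correspond to the tight subspaces.

\subsection{The datum of a formal group}
Let $(D,\varphi)$ be the contravariant rational Dieudonn\'e module of $H$, and let $\Fil\subset D\otimes_{K_0}K$ be the line of invariant differentials.
The isocrystal $D$ has rank $h$ and slope $1/h$, so it is simple and remains simple over $K_0'$.
Every nonzero $u\in D$ therefore gives a basis $u,\varphi u,\dots,\varphi^{h-1}u$, and
\begin{equation}\label{eq:eisenstein}
\varphi^hu=\sum_{r=0}^{h-1}a_r\varphi^ru,\qquad v(a_0)=1,\quad v(a_r)\ge1.
\end{equation}
Let $\cP$ be the compact space of pairs consisting of such a tuple $(a_r)\in K_0^h$ and a line in $K^h$.

Every point of $\cP$ comes from a formal group over $\cO_K$.
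Indeed, its filtered module is weakly admissible by simplicity.
It therefore comes from a crystalline representation \cite[Th\'eor\`eme A]{CF}, and crystalline representations with Hodge--Tate weights in $\{0,1\}$ come from $p$-divisible groups \cite[Corollary 2.2.6]{Kisin}.
The group has dimension one and is connected, since its slope is positive.

The datum $x_H$ is defined by $W=D\otimes_{K_0}L$, $\Phi=\varphi^f\otimes1$, and
\[\ell_\tau=(\varphi^{i(\tau)}\otimes1)^{-1}(\Fil\otimes_{K,\tau}L).\]
Here $\varphi^{i(\tau)}\otimes1$ is an $L$-linear isomorphism from $W$ to $D\otimes_{K_0,\tau}L$.
Thus $\cD(x_H)$ is the filtered module of $H$ over $K'$, with coefficients extended to $L$.

Give $W$ the norm for which the vectors $p^{-r/h}\varphi^ru$, $0\le r<h$, are orthonormal.
Up to scaling it is independent of $u$, because the norms of the $\varphi^ru'$ lie in distinct cosets of $p^{\ZZ}$ for every nonzero $u'\in D$.
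Choose generators $e_\tau\in\ell_\tau$ of norm one.
The \emph{volume} of a partition into parts of size $h$ is the product, over the parts, of the norms $|\bigwedge e_\tau|$.
Each factor is at most one, and the partition is a frame exactly when its volume is positive.

\begin{proposition}\label{prop:frame}
There is $\varepsilon>0$, depending only on $K$ and $h$, such that every $x_H$ has a frame of volume at least $\varepsilon$.
\end{proposition}
\begin{proof}
The largest volume of a partition is a continuous function on $\cP$, so it suffices to show that a frame exists.
The matroid partition theorem \cite{Edmonds} says that a finite family of nonzero vectors splits into $r$ independent subfamilies if every subspace $W'$ contains at most $r\dim W'$ of its members.
We must therefore prove $\chi\le0$ on all subspaces, including those which are not $\Phi$-stable.

We have $\chi(W'+W'')+\chi(W'\cap W'')\ge\chi(W')+\chi(W'')$.
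Hence there is a largest subspace $W'$ at which $\chi$ attains its maximum.
The group $\Gal(L/K_0')$ permutes the lines $\ell_\tau$, so it preserves $W'$.
Thus $W'=D''\otimes_{K_0'}L$ for a subspace $D''$ of $D'=D\otimes_{K_0}K_0'$.

Choose a nonzero vector $u$ in the smallest subspace of $D'$ whose extension to $K'$ contains $\Fil$.
If $\ell_\tau\subset W'$, then $\varphi^{-i(\tau)}u\in D''$.
Any $h$ consecutive iterates of $u$ are linearly independent.
So at most $(f/h)\dim D''$ values of $i(\tau)$ can occur.
Each value belongs to $n/f$ embeddings, which gives $\chi(W')\le0$.
\end{proof}

\begin{definition}\label{def:exponent}
Choose a frame of $x_H$ and one of its parts, called the first part.
Let $e_1,\dots,e_h$ be generators of norm one of the lines in this part.
For a frame operator $P$, write $Pe_j=\sum_iP_{ij}e_i$, and put
\[w_{ij}=\max\bigl(0,\ \min_Pv(P_{ij})\bigr).\]
The \emph{exponent matrix} is given by $d_{jj}=0$ and
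\[d_{ij}=\min\{w_{l_1l_0}+\cdots+w_{l_rl_{r-1}}:\ l_0=j,\ l_r=i\}\qquad(i\ne j).\]
Unless another frame is specified, we use one of largest volume.
\end{definition}

\begin{example}\label{ex:Qp}
Let $K=\Qp$, and let $X^h-\sum a_rX^r$ be the characteristic polynomial of $\varphi$.
Then, for $i\ne j$,
\begin{equation}\label{eq:Qp}
d_{ij}=\min\Bigl\{\sum_sv(a_{r_s}):\ 0<r_s<h,\ \sum_sr_s\equiv i-j\bmod h\Bigr\}+O(1).
\end{equation}
In this case Theorem \ref{intro:main} falls within the setting of \cite{Abr}.

To verify \eqref{eq:Qp}, put $\psi=p^{-1/h}\varphi$ and write $\psi^h=\sum b_r\psi^r$.
Then $b_0$ is a unit and $v(b_r)>0$ for $r>0$.
The frame has a single part, with basis $\psi^{j-1}u$ for a suitable $u$, and $\Phi=p\psi^h$.
By induction on $j$, the $(i,j)$ entry of $\psi^h$ for $i\neq j$ is a unit times $b_r$, where $r\equiv i-j$, plus a $\Zp$-linear combination of monomials $b_{r_1}\cdots b_{r_k}$.
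In these monomials $k\ge2$, every $r_s$ is positive, and $\sum r_s\equiv r$.
The entry has valuation $v(b_r)$ whenever $v(b_r)$ is smaller than the valuation of every such monomial.
A minimal sum $\sum v(b_{r_s})$ with as many terms as possible uses only indices with this property.
Since minimal sums have fewer than $h$ terms, \eqref{eq:Qp} follows.
\end{example}

\section{Continuity of period matrices}\label{sec:periods}
In this section we realize the representation attached to a datum as the kernel of a surjection of Banach spaces.
The source of the surjection can be kept fixed as the datum varies, and this gives the continuity that we need.

\subsection{The representation attached to a datum}
The ring $B_\cris^+$ is a Banach algebra with unit ball $A_\cris$.
Frobenius and $\theta:B_\cris^+\to C$ are bounded, and $G$ acts by isometries.
Put $B=B_\cris^+\otimes_{K_0'}L$ and $F=\varphi^f\otimes1$.
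Let $\theta_\tau:B\to C\otimes_{K',\tau}L$ be the map induced by $\theta\circ\varphi^{i(\tau)}$.
For a datum $x$, define
\[U(\Phi)=\{\lambda\in\Hom_L(W,B):F\circ\lambda=\lambda\circ\Phi\}.\]
After choosing generators $e_\tau\in\ell_\tau$, we obtain a bounded map
\[\pi_x:U(\Phi)\longrightarrow\bigoplus_\tau C\otimes_{K',\tau}L,\qquad\lambda\longmapsto\bigl(\theta_\tau\lambda(e_\tau)\bigr)_\tau.\]
Set $V(x)=\ker\pi_x$.
A Frobenius-equivariant map on $\cD(x)$ is determined by its restriction to $W^{(0)}$.
Hence $V(x)$ is the space of $L$-linear maps of filtered $\varphi$-modules $\cD(x)\to B_\cris^+\otimes_{\Qp}L$.
In particular, $V(x_H)=V\otimes L$ by \cite[Th\'eor\`eme 6.2]{Fo82}.

Given a basis $e_j$ of $W$, a \emph{period matrix} of $x$ is a matrix $Y=(\lambda_i(e_j))$, where the $\lambda_i$ form a basis of $V(x)$.
We write
\[g(Y)=R(g)Y,\qquad\text{that is,}\qquad g\lambda_i=\sum_jR(g)_{ij}\lambda_j\qquad(g\in G).\]
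All endomorphisms of $V(x)$ will be written as matrices in this convention.

\begin{proposition}\label{prop:periods}
Let $x$ be a datum with a frame.
\begin{enumerate}
\item The space $V(x)$ has dimension $h$, and $\det Y\ne0$.
\item Taking annihilators gives a bijection from the tight subspaces $W'$ to the subrepresentations of $V(x)$. The annihilator of $W'$ has dimension $h-\dim W'$.
\item The map $\pi_x$ is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
If $b\in B_\cris$ has all its Frobenius iterates in $B_\dR^+$, then $\varphi^2(b)\in B_\cris^+$ \cite[Th\'eor\`eme 5.3.7]{Fo94}.
Frobenius is bijective on $\cD(x)$.
So $U(\Phi)$ consists of exactly those Frobenius-equivariant $K_0'\otimes L$-linear maps $\cD(x)\to B_\cris\otimes L$ which take values in $B_\dR^+\otimes L$.
Thus $V(x)$ is the usual contravariant crystalline representation of $\cD(x)$.
Assertions (1) and (2) follow from admissibility \cite[Th\'eor\`eme A]{CF}.

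Put $B_e=B_\cris^{\varphi=1}$.
The comparison isomorphism identifies the space of all Frobenius-equivariant maps with $V(x)\otimes_{\Qp}B_e$.
Let $\Lambda$ be the lattice of $K'\otimes L$-linear maps $\cD(x)\otimes_{K_0'}K'\to B_\dR^+\otimes L$.
It contains $V(x)\otimes B_\dR^+$, and $\pi_x$ is the natural map
\[(V(x)\otimes B_e)\cap\Lambda\longrightarrow\Lambda/(V(x)\otimes B_\dR^+).\]
This is surjective because $B_e+B_\dR^+=B_\dR$ \cite[Proposition 1.17]{BK}.
\end{proof}

\subsection{Variation of the datum}
\begin{proposition}\label{prop:continuity}
Let $x_k\to x$ be a convergent sequence of data on $L^h$, and suppose that $x$ and all $x_k$ have frames.
Every period matrix $Y$ of $x$ is a limit of period matrices $Y_k$ of $x_k$.
Whenever period matrices $Y_k$ converge to a period matrix $Y$, the matrices $R_k(g)$ converge to $R(g)$ uniformly on $G$.
\end{proposition}
\begin{proof}
We first identify the spaces $U(\Phi_k)$.
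The matrix $\Psi=p^{-f/h}\Phi$ has unit eigenvalues.
After a fixed change of basis, we may assume that $\Psi$ and $\Psi_k=p^{-f/h}\Phi_k$ lie in $\GL_h(\cO_L)$ for large $k$.
Let $\breve\cO\subset B$ be the tensor product, over $\cO_{K_0'}$, of the Witt vectors of $\overline{\mathbb F}_p$ with $\cO_L$.
Unit-root crystals over $\overline{\mathbb F}_p$ are trivial.
Hence there is $z\in\GL_h(\breve\cO)$ with $\Psi F(z)=z$, and each $\Psi_kF-1$ is surjective on $\breve\cO^h$.
Since $(\Psi_kF-1)z\to0$, we can correct $z$ to obtain $z_k\to z$ with $\Psi_kF(z_k)=z_k$.
The matrices $\gamma_k=zz_k^{-1}$ tend to $1$ and satisfy $\Phi F(\gamma_k)=\gamma_k\Phi_k$.
Viewing $\lambda$ as a row vector, we get isomorphisms $\lambda\mapsto\lambda\gamma_k$ from $U(\Phi)$ to $U(\Phi_k)$.

Choose convergent generators of the lines.
The maps $\pi_k(\lambda)=\pi_{x_k}(\lambda\gamma_k)$ then converge to $\pi_x$ in operator norm on the Banach space $U(\Phi)$.
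By Proposition \ref{prop:periods} (3) and the open mapping theorem, there is a constant $c_0$ such that every $y$ has a preimage under $\pi_x$ of norm at most $c_0|y|$.
Successive approximation gives the same assertion for $\pi_k$ when $k$ is large.
If $\lambda\in V(x)$, then $\pi_k(\lambda)\to0$, so $\pi_k(\lambda-\mu_k)=0$ for some $\mu_k\to0$.
Thus $(\lambda-\mu_k)\gamma_k\in V(x_k)$ tends to $\lambda$.
Applying this to the rows of $Y$ gives $Y_k$, whose rows are linearly independent for large $k$.

The maps $a\mapsto aY_k$ on $L^h$ are bounded below uniformly in large $k$.
Since $G$ acts by isometries, the $R_k(g)$ are uniformly bounded.
The last assertion now follows from
\[(R_k(g)-R(g))Y=g(Y_k-Y)-R_k(g)(Y_k-Y).\qedhere\]
\end{proof}

\section{The Galois image}\label{sec:image}
We prove Theorem \ref{intro:main} in the following form, which allows any frame whose volume is bounded below.

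\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$.
Let $H$ be a formal group over $\cO_K$, and let $d$ be the exponent matrix of a frame of volume at least $\varepsilon$.
The following hold with constants depending only on $K$, $h$ and $\varepsilon$.
\begin{enumerate}
\item We have $1+p^cA\subset\rho(I)$.
\item There is a basis of $V\otimes L$, permuted transitively by $\Gal(L/\Qp)$, in which $T\otimes\cO_L\approx\cO_L^h$ and $A\otimes\cO_L\approx M(d)$.
\end{enumerate}
\end{theorem}

It suffices to show that every sequence of such framed groups $H_k$ has a subsequence on which both assertions hold with constants independent of $k$.
We fix a sequence and pass to subsequences freely.
In this section, ``bounded'', $O(1)$ and $\approx$ refer to bounds independent of $k$.
We omit $k$ from the notation for exponents.

\subsection{The limiting formal group}\label{subsec:limit}
We may assume that the $H_k$ converge in $\cP$ to a formal group $H$.
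We may also assume that the partition and its first part are independent of $k$, and that the bases $e_{k,1},\dots,e_{k,h}$ converge.
The volume bound shows that the partition is a frame of $x=x_H$.
Using these bases, we regard $x_k=x_{H_k}$ as data on $L^h$.
Then $x_k\to x$, and the frame operators converge.

Let $V$, $E$ and $\rho$ belong to the limit $H$.
All endomorphisms of $H$ are defined over $K'$ \cite[Proposition 5.1.1]{Cox}, so $\rho(G)\subset\Aut_E(V)$.
The subgroup $\rho(I)$ is open in $\Aut_E(V)$ by \cite[Th\'eor\`eme 5]{Serre} and \cite[Theorem 3 and the following remark]{Sen}.
Consequently
\[V\otimes L=\bigoplus_{a:E\to L}V_a\]
is a sum of irreducible representations, and $\rho(G)$ spans $\prod_a\End(V_a)$.

Let $W_a$ be the tight subspace whose annihilator is $\bigoplus_{b\ne a}V_b$.
By Proposition \ref{prop:periods}, we have $W=\bigoplus W_a$ and $\dim W_a=\dim V_a$, and each $W_a$ is a minimal nonzero tight subspace.
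It is a coordinate subspace by Lemma \ref{lem:tight}.
This divides $\{1,\dots,h\}$ into \emph{blocks}. We write $i\sim j$ when $i$ and $j$ lie in the same block.

\begin{lemma}\label{lem:blocks}
If $i\sim j$, then $d_{ij}$ is bounded.
\end{lemma}
\begin{proof}
Consider the indices reachable from $j$ through nonzero entries of the frame operators of $x$.
Their coordinate vectors span a nonzero tight subspace of the $W_a$ containing $e_j$.
By minimality it is $W_a$.
So there is a path from $j$ to $i$ along which the relevant entries have nonzero limits.
\end{proof}

\begin{lemma}\label{lem:bases}
There are $g_0\in I$ and period matrices $Y_k\to Y$ with the following properties.
\begin{enumerate}
\item The matrix $Y$ is block diagonal.
\item Each $R_k(g_0)$ is diagonal. If $\mu_i$ are the entries of $R(g_0)$, the ratios $\mu_i/\mu_j$ for $i\ne j$ are pairwise distinct and different from $1$.
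\item The basis of $V_k\otimes L$ given by $Y_k$ is permuted transitively by $\Gal(L/\Qp)$. After scaling $T_k$ by a power of $p$, we have $T_k\otimes\cO_L\approx\cO_L^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the bases \eqref{eq:eisenstein}, the rational Tate modules $V_k$ and $V$ are subspaces of $\Hom_{K_0}(K_0^h,B_\cris^+)$.
The components of an element of $V_k\otimes L$ are recovered from its image $\lambda\in V(x_k)$ as $\varphi^i\lambda\varphi_k^{-i}$.
Proposition \ref{prop:continuity} therefore shows that every element of $V$ is a limit of elements of $V_k\otimes L$.
Applying a $\Qp$-linear retraction $L\to\Qp$, we find bases of the $V_k$ converging to a basis of $V$.
In these bases, $\rho_k\to\rho$ uniformly as maps $G\to\GL_h(\Qp)$.

Choose a field of degree $h$ in $\End_E(V)$ containing $E$.
The group $\rho(I)$ contains an open, hence Zariski dense, subgroup of its multiplicative group.
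We can therefore choose $g_0\in I$ whose image generates this field and whose eigenvalues satisfy (2).
For large $k$, the characteristic polynomial of $\rho_k(g_0)$ is irreducible, and it splits in $L$.
Choose a convergent sequence of eigenvectors, each defined over the field generated by its eigenvalue, and take their Galois conjugates.
The limiting eigenvectors lie in the spaces $V_a$.
Numbering them according to the blocks gives (1), (2) and the first part of (3).

Scale $T_k$ so that it lies in $\Zp^h$ and contains a primitive vector $u_k$.
We may assume $u_k\to u$.
The vectors $\rho_k(g_0)^ru_k$, $0\le r<h$, lie in $T_k$ and converge to a basis of $\Qp^h$.
Hence $T_k\approx\Zp^h$.
\end{proof}

Define
\[\alpha_{ij}=\min_{g\in G}v(R_k(g)_{ij}).\]
The idempotents $\be_{ii}$ are polynomials in $R_k(g_0)$ with bounded coefficients.
It follows that
\begin{equation}\label{eq:alpha}
A_k\otimes\cO_L\approx M(\alpha),\qquad\alpha_{ij}\le\alpha_{il}+\alpha_{lj}+O(1).
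\end{equation}
All $\alpha_{ij}$ are bounded below.
They are bounded when $i\sim j$, since $R(G)$ spans the algebra of block diagonal matrices.

\subsection{From the order to the group}
\begin{proposition}\label{prop:group}
We have $1+p^cA_k\subset\rho_k(I)$ with $c$ independent of $k$.
\end{proposition}
\begin{proof}
The group $\rho_k(I)\cap(1+p^2\End(T_k))$ is torsion free of rank at most $h^2$, and it is normal in $\rho_k(G)$.
A pro-$p$ group of finite rank has a powerful characteristic subgroup of index bounded in terms of $p$ and the rank, and a torsion-free finitely generated powerful pro-$p$ group is uniform \cite[Theorems 3.10 and 4.5]{DDMS}.
So $\rho_k(I)$ has a uniform subgroup $\Delta_k\subset1+p^2\End(T_k)$ of bounded index which is normal in $\rho_k(G)$.
Then $\log\Delta_k$ is a $\Zp$-Lie algebra of matrices \cite[Chapter 4]{DDMS}.

Put $\frg_k=(\log\Delta_k)\otimes\cO_L$.
These Lie algebras are bounded and stable under conjugation by $R_k(G)$.
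There is an integer $b>0$, independent of $k$, such that $\log R_k(g^b)\in\frg_k$ for all $g\in I$.
The limits $\log R(g^b)$ span the block diagonal algebra, because $\rho(I)$ is open in $\Aut_E(V)$.

By Lemma \ref{lem:bases} (2), the projections of $M_h(L)$ onto the diagonal and onto each line $L\be_{ij}$, $i\ne j$, are polynomials with bounded coefficients in conjugation by $R_k(g_0)$.
They therefore preserve $\frg_k$ up to a bounded factor.
The diagonal parts of finitely many matrices $\log R_k(g^b)$ converge to a spanning set of the diagonal algebra.
Hence
\[\frg_k\approx M(\nu),\qquad\text{where }\nu_{ii}=0\text{ and }\nu_{ij}=\min_{y\in\frg_k}v(y_{ij})\text{ for }i\ne j.\]
All $\nu_{ij}$ are bounded below, and they are bounded for $i\sim j$.
The identity $[\be_{il},\be_{lj}]=\be_{ij}$ gives
\[\nu_{ij}\le\nu_{il}+\nu_{lj}+O(1)\]
for distinct $i,j,l$. The other cases of this inequality are immediate.

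Let $g\in G$ and $Q=R_k(g)$.
Since $Q$ normalizes $\frg_k$, the matrix $Q\be_{jj}Q^{-1}$ lies in $M(\nu)$ up to a factor bounded independently of $g$.
Its $(i,l)$ entry is $Q_{ij}(Q^{-1})_{jl}$.
The matrix $Q^{-1}$ is uniformly close to the compact block diagonal group $R(G)$.
So there is $l\sim j$ with $v((Q^{-1})_{jl})\le O(1)$.
For this $l$,
\[v(Q_{ij})\ge\nu_{il}-O(1)\ge\nu_{ij}-\nu_{lj}-O(1)\ge\nu_{ij}-O(1).\]
Therefore $p^cA_k\subset\log\Delta_k$ for some fixed $c\ge2$.
If $a\in A_k$, then $\log(1+p^ca)\in p^cA_k$, and so $1+p^ca\in\Delta_k$.
\end{proof}

\subsection{Degeneration along a torus}
The next proposition is the link between $\alpha$ and $d$.
A diagonal rescaling that keeps the frame operators bounded can be applied to the Galois representation with the same matrix.

\begin{proposition}\label{prop:rescale}
Let $s_1,\dots,s_h\in v(L^\times)$ depend on $k$ and satisfy $s_i\le w_{il}+s_l$ for all $i,l$.
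Let $t=t_k$ be diagonal, with $v(t_i)=-s_i$.
After passing to a subsequence, the following hold.
\begin{enumerate}
\item The data $(t\Phi_kt^{-1},(t\ell_{k,\tau}))$ converge to a datum $x'$ with the same frame partition. Its frame operators are the limits of the $tP_kt^{-1}$, where $P_k$ runs over the frame operators of $x_k$.
\item The matrices $tY_kt^{-1}$ converge to a period matrix $Y'$ of $x'$. For each $l$ there is $i\sim l$ with $Y'_{il}\ne0$.
\item The matrices $tR_k(g)t^{-1}$ converge uniformly to the matrices $R'(g)$ of $Y'$.
\end{enumerate}
\end{proposition}
\begin{proof}
The frame operators are bounded, so $v((P_k)_{il})\ge w_{il}-O(1)$.
Conjugation by $t$ adds $s_l-s_i$ to this valuation.
Hence the $tP_kt^{-1}$ are bounded, and we may assume that they converge.
In each part, the limits of the projectors are orthogonal idempotents of trace one with sum $1$.
The limit of $t\Phi_kt^{-1}$ has the same characteristic polynomial as $\Phi$.
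This proves (1).

The rescaled datum has period matrix $Y_kt^{-1}$.
By Proposition \ref{prop:continuity}, there are $M_k\in\GL_h(L)$ such that $M_kY_kt^{-1}$ converges to a period matrix of $x'$.
The matrices $M_kR_k(g)M_k^{-1}$ are then uniformly bounded.
By \eqref{eq:alpha},
\begin{equation}\label{eq:bounded}
M_k\be_{il}M_k^{-1}\text{ is bounded whenever }i\sim l.
\end{equation}
Write $M_k=Q_ku$, where $u$ is diagonal and the columns of $Q_k$ have norm one.
The norm of $M_k\be_{ii}M_k^{-1}$ is the norm of the $i$-th row of $Q_k^{-1}$.
So $Q_k^{-1}$ is bounded, and we may assume that $Q_k$ converges in $\GL_h(L)$.
We can therefore replace $M_k$ by $u$.

We claim that $u_i/t_i$ is bounded above and away from zero.
The matrix $Y$ is block diagonal with nonzero determinant, so for each $i$ there is $l\sim i$ with $Y_{il}\ne0$.
The entry $u_i(Y_k)_{il}t_l^{-1}$ is bounded, and hence so is $u_i/t_l$.
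By hypothesis, $-d_{li}\le s_i-s_l\le d_{il}$.
Lemma \ref{lem:blocks} thus shows that $t_i/t_l$ is bounded above and away from zero for $i\sim l$.
It follows that every $u_i/t_i$ is bounded above.
On the other hand, both $\det Y_k$ and
\[\det(uY_kt^{-1})=\det Y_k\cdot\prod_i\frac{u_i}{t_i}\]
have nonzero limits in $B$.
The product is therefore bounded away from zero, which proves the claim.

We may now assume that $ut^{-1}$ converges in $\GL_h(L)$, and replace $u$ by $t$.
Each column of $Y$ has a nonzero entry in its own block, and conjugation by $t$ changes these entries by factors bounded above and below.
This proves (2). Assertion (3) follows from Proposition \ref{prop:continuity}.
\end{proof}

\subsection{Comparison of the exponents}
\begin{proposition}\label{prop:compare}
We have $\alpha_{ij}=d_{ij}+O(1)$ for all $i,j$.
\end{proposition}
\begin{proof}
Fix $i$ and $j$.
For any integers $N_k\ge0$, the numbers
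\[s_l=\min(d_{lj},N_k)\]
satisfy the hypothesis of Proposition \ref{prop:rescale}, and $s_j=0$.

Suppose first that, along a subsequence, $\alpha_{ij}$ is finite and $d_{ij}-\alpha_{ij}\to\infty$.
Choose $N_k$ with $N_k-\alpha_{ij}\to\infty$.
The least valuation of an $(i,j)$ entry of $tR_k(G)t^{-1}$ is $\alpha_{ij}-s_i$, which tends to $-\infty$.
This contradicts Proposition \ref{prop:rescale} (3).
Thus $\alpha\ge d-O(1)$ in every entry.

Suppose next that, along a subsequence, $d_{ij}$ is finite and $\alpha_{ij}-d_{ij}\to\infty$.
Choose $N_k\ge d_{ij}$ and apply Proposition \ref{prop:rescale}.
We may assume that each sequence $\alpha_{lj}-s_l$ is either bounded or tends to $+\infty$.
Let $S$ be the set of indices $l$ for which it is bounded.
Then $j\in S$ and $i\notin S$.
By \eqref{eq:alpha} and Lemma \ref{lem:blocks}, $S$ is a union of blocks.
For $l\in S$ and $l'\notin S$, the triangle inequality gives
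\[\alpha_{l'l}-s_{l'}+s_l\ \ge\ (\alpha_{l'j}-s_{l'})-(\alpha_{lj}-s_l)-O(1)\ \longrightarrow\ \infty.\]
Hence $R'(g)_{l'l}=0$ for all $g$.
The rows of $Y'$ indexed by the complement of $S$ therefore span a subrepresentation.

By Proposition \ref{prop:periods}, these rows annihilate a tight subspace of $x'$ of dimension $\#S$.
By Lemma \ref{lem:tight}, it is spanned by the $e_l$ with $l$ in some set $S'$.
If $l\in S'$, then column $l$ of $Y'$ vanishes outside the rows in $S$.
This column has a nonzero entry in the block of $l$, so $l\in S$.
Comparing cardinalities gives $S'=S$.
Thus the span of the $e_l$ with $l\in S$ is stable under all frame operators of $x'$.

Choose a shortest path from $j$ to $i$, which we may take to be independent of $k$.
It has an arrow $l\to l'$ with $l\in S$ and $l'\notin S$.
Initial segments of a shortest path are shortest paths, and $N_k\ge d_{ij}$, so $s_{l'}=s_l+w_{l'l}$.
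Some frame operator, which we may also fix, satisfies $v((P_k)_{l'l})\le w_{l'l}$.
The $(l',l)$ entry of $tP_kt^{-1}$ then has valuation at most zero.
Its limit is nonzero, contradicting the stability just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Along our subsequence, assertion (1) is Proposition \ref{prop:group}.
Assertion (2) follows from Lemma \ref{lem:bases} (3), formula \eqref{eq:alpha} and Proposition \ref{prop:compare}, after scaling the basis by a power of $p$.
\end{proof}

\section{Division fields and the range of possible images}\label{sec:consequences}
We now read off the size of the Galois image from the exponent matrix, and then determine which exponent matrices occur.
We use twice the fact that elementary divisors are unchanged by extension of scalars to $\cO_L$, and that their valuations change by $O(1)$ when lattices are replaced by $\approx$-equivalent ones.

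\subsection{Degrees of division fields}
\begin{corollary}\label{cor:degree}
Theorem \ref{intro:degree} holds.
The formula for the degree also gives the ramification index of $K(H[p^N])/K$.
\end{corollary}
\begin{proof}
Let $a_N$ be the cardinality of the image of $A$ in $\End(T/p^NT)$.
The image of $1+p^cA$ has at least $p^{-ch^2}a_N$ elements.
By Theorem \ref{thm:main} (1), the images of $I$ and $\Gal_K$ both have order between $p^{-ch^2}a_N$ and $ha_N$.
By Theorem \ref{thm:main} (2), the elementary divisors of $A\subset\End(T)$ have valuations $d_{ij}+O(1)$.
Hence
\[\log_pa_N=\sum_{i,j}\max(N-d_{ij},0)+O(1).\]

By the Serre--Sen theorem, the saturation of $A$ in $\End(T)$ is $\End_E(V)\cap\End(T)$.
Its rank $r$ is the number of finite entries of $d$, and its unit group has an image of order $p^{rN+O(1)}$ modulo $p^N$.
Taking $N$ large gives the formula for the index.
\end{proof}

\subsection{Approximate endomorphisms}
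In the basis of Theorem \ref{thm:main} (2), put $\alpha_{ij}=\min_{a\in A}v(a_{ij})$.
Then $\alpha=d+O(1)$.
Since $A$ is defined over $\Zp$, the matrix $\alpha$ is invariant under the transitive action of $\Gal(L/\Qp)$ on the indices.

\begin{theorem}\label{thm:bounds}
Suppose that $h\ge2$ and $E=\Qp$, and let $q$ be the least prime factor of $h$. Then
\[\Bigl(1-\frac1q\Bigr)h^2\,m(H)-O(1)\le\log_p\,[\GL(T):\rho(\Gal_K)]\le\frac{h^2(h-1)}2\,m(H)+O(1).\]
For every $K$, each bound is attained up to $O(1)$ by groups with $m(H)\to\infty$.
\end{theorem}
\begin{proof}
Put
\[\mu=\max_S\ \min_{i\in S,\ j\notin S}\ \min(\alpha_{ij},\alpha_{ji}),\]
where $S$ runs over the nonempty proper subsets of $\{1,\dots,h\}$.
We first show that $m(H)=\mu+O(1)$.
The integer $m(H)$ is the largest valuation of an elementary divisor of the commutator map
\[\End(T)/\Zp\longrightarrow\Hom(A,\End(T)).\]
Up to $O(1)$, we may compute it for $M(d)\subset M_h(\cO_L)$.
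Suppose that $z\in M_h(\cO_L)$ has nonscalar reduction, and that its commutators with $M(d)$ have valuation at least $m>0$.
Commuting with the $\be_{ii}$ shows that its off-diagonal entries have valuation at least $m$.
Let $S$ be the set of $i$ for which $z_{ii}$ has the same reduction as $z_{11}$.
Commuting with multiples of $\be_{ij}$ and $\be_{ji}$ gives $d_{ij},d_{ji}\ge m$ for $i\in S$ and $j\notin S$.
Conversely, if these inequalities hold for some $S$, we can take $z=\sum_{i\in S}\be_{ii}$.
This proves the claim.

By Corollary \ref{cor:degree}, it remains to estimate $\sum d_{ij}$.
Join $i$ and $j$ when $\min(\alpha_{ij},\alpha_{ji})<\mu$.
This graph is disconnected.
By transitivity its components have equal size, so there are at least $q$ of them.
At least $(1-1/q)h^2$ ordered pairs therefore have $\alpha_{ij}\ge\mu$, which gives the lower bound.

Next draw an arrow $j\to i$ when $i\ne j$ and $\alpha_{ij}\le\mu$.
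The underlying undirected graph is connected, by the definition of $\mu$.
By transitivity, each vertex has equal in-degree and out-degree, so the directed graph is strongly connected.
For fixed $j$, we can list the other vertices so that the $r$-th is reached from $j$ by at most $r$ arrows.
Thus
\[\sum_id_{ij}\le\bigl(1+\cdots+(h-1)\bigr)\mu+O(1),\]
and summing over $j$ gives the upper bound.

For optimality over $\Qp$, use \eqref{eq:Qp}.
The polynomial $X^h-p^mX-p$ gives $d_{j+r,j}=rm+O(1)$ and attains the upper bound.
Taking $a_r=p$ for $q\mid r$ and $a_r=p^m$ otherwise gives $d_{ij}=O(1)$ for $q\mid i-j$, and $d_{ij}=m+O(1)$ otherwise.
This attains the lower bound.
In both families $m(H)=m+O(1)$.
Finally, a closed subgroup of bounded index in $1+p^cA$ contains $1+p^{c+O(1)}A$.
So base change to a fixed $K$ changes $m(H)$ and the logarithm of the index by $O(1)$.
\end{proof}

\subsection{Realization of exponent matrices}
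We have seen that $d$ satisfies the triangle inequality and is Galois invariant up to $O(1)$.
Deforming a Lubin--Tate group gives the converse.

\begin{proposition}\label{prop:realize}
Let $E_0/\Qp$ have degree $h$, and let $K$ be a finite Galois extension of $\Qp$ properly containing $E_0$.
Put $\Sigma=\Hom(E_0,K)$.
Let $\delta:\Sigma\times\Sigma\to\ZZ_{\ge0}\cup\{\infty\}$ be Galois invariant, with $\delta_{aa}=0$ and $\delta_{ab}\le\delta_{ac}+\delta_{cb}$.
Then there is a formal group over $\cO_K$ such that, in some basis,
\[T\otimes\cO_L\approx\cO_L^h,\qquad A\otimes\cO_L\approx M(\delta).\]
The constants are independent of $\delta$.
\end{proposition}
\begin{proof}
Let $D$ belong to a Lubin--Tate group for $E_0$, base changed to $\cO_K$.
The action of $E_0$ gives eigenbases $(\epsilon_a)_{a\in\Sigma}$ of $D\otimes_{K_0}K$ and $(e_a)_{a\in\Sigma}$ of $W$.
The Hodge line is $K\epsilon_{a_0}$, where $a_0$ is the inclusion, and $\Phi$ is diagonal.
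Replace the Hodge line by the span of $\epsilon_{a_0}+\sum_{a\ne a_0}c_a\epsilon_a$, with $c_a\in K$.
This defines another point of $\cP$, hence another formal group.
Since $\varphi$ commutes with $E_0$, its line $\ell_\tau$ is spanned by
\begin{equation}\label{eq:lines}
e_{\tau a_0}+\sum_{a\ne a_0}u_{\tau,a}\,\tau(c_a)\,e_{\tau a},
\end{equation}
where the $u_{\tau,a}\in L^\times$ do not depend on the $c_a$.

Divide the embeddings into parts on each of which $\tau\mapsto\tau a_0$ is a bijection onto $\Sigma$.
Write $1+N_s$ for the matrix whose columns are the vectors \eqref{eq:lines} in the $s$-th part.
For small $c_a$, this is a frame with volume bounded below.

For each Galois orbit $\Omega$ of pairs of distinct elements of $\Sigma$, choose $a_\Omega$ with $(a_\Omega,a_0)\in\Omega$, and write $\delta_\Omega$ for the value of $\delta$ on $\Omega$.
We will take
\[c_{a_\Omega}=p^{\delta_\Omega+r}z_\Omega,\]
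with the convention $p^\infty=0$, and all other $c_a$ equal to zero.
The elements $z_\Omega\in K$ and the integer $r$ will be independent of $\delta$.

Let $(b,b')\in\Omega$.
Choose $\tau$ with $(\tau a_\Omega,\tau a_0)=(b,b')$.
Since $K\ne E_0$, there is $\tau'$ with $\tau'a_0=b'$ and $\tau'|_K\ne\tau|_K$.
The coefficient of $e_b$ in \eqref{eq:lines} is a nonzero multiple of $\tau(c_{a_\Omega})$ for $\tau$, and a possibly zero multiple of $\tau'(c_{a_\Omega})$ for $\tau'$.
By independence of characters, their difference is a nonzero $\Qp$-linear function of $c_{a_\Omega}$.
Choose $z_\Omega$ outside the kernels of these finitely many functions.

There is now a constant $c_1$, independent of $\delta$ and $r$, with two properties.
Every $N_s$ lies in $p^{r-c_1}M(\delta)$.
For each pair $b\ne b'$ with $\delta_{bb'}$ finite, some $s$ satisfies
\[v((N_s-N_1)_{bb'})\le\delta_{bb'}+r+c_1.\]
Fix $r>3c_1$. Since $M(\delta)$ is a ring,
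\[Q_s:=(1+N_1)^{-1}(1+N_s)\equiv1+N_s-N_1\pmod{p^{2r-2c_1}M(\delta)}.\]
So the same bound holds for $v((Q_s)_{bb'})$.

In the basis of the first part, the frame operators are $(1+N_1)^{-1}\Phi(1+N_1)$ and the $Q_s\be_{b'b'}Q_s^{-1}$.
All lie in $M(\delta)$.
The $(b,b')$ entry of $Q_s\be_{b'b'}Q_s^{-1}$ is a unit times $(Q_s)_{bb'}$.
Normalizing the basis changes valuations by $O(1)$, so $w=\delta+O(1)$.
The triangle inequality gives $d=\delta+O(1)$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
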